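\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\medskip\noindent{\em Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\Large\bf Hyperscaling in Conservative Stochastic\\[0.3\baselineskip] Cellular Automata}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1em}

\begin{abstract}
The relation $\delta+\eta=dz/2$ for spreading at a discontinuous absorbing
transition rests on a scaling hypothesis. We prove it in one dimension, with no
such hypothesis and up to constant factors, for every finite-range attractive
automaton that conserves the mean population and is random wherever 0's and 1's
meet. The class contains compact directed percolation. It also contains a
three-site rule for which, as we show, the exponents of compact directed
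percolation do not apply.
\end{abstract}
\vspace{1em}

In the automaton of Domany and Kinzel \cite{dk}, a line of continuous
transitions into an absorbing state ends in a discontinuous one, known as
compact directed percolation (CDP). Essam \cite{essam} found that hyperscaling
for the cluster moments must be modified there. Dickman and Tretyakov \cite{dt}
treated the exponents for spreading from a seed. Adapting the scaling hypothesis
of Grassberger and de la Torre \cite{torre} (see also \cite{mendes}), they
argued that
\begin{equation}\label{hyper}
\delta+\eta=\frac{dz}{2}
\end{equation}
at any discontinuous transition with compact colonies. The relation has since
been checked numerically, notably at the parity-conserving transition \cite{mo}.

As far as we know, Eq.~(\ref{hyper}) has been established only where the
exponents can be computed from random walks, as in CDP and linear voter models.
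In one dimension the boundary between domains then stays narrow \cite{cd}. This
``interface tightness'' persists under symmetric exchange of particles
\cite{ss}, but has been conjectured to fail under strongly asymmetric exchange
\cite{bfmp,mmvw}. The closest result that does not need the values of the
exponents is Sakai's proof \cite{sakai} of hyperscaling at the {\em continuous}
transition of nearest-neighbor directed percolation. It uses reversibility of
paths and the planar crossing estimates of \cite{dtt}. In this note we prove
Eq.~(\ref{hyper}) for a class of nonlinear automata of arbitrary finite range,
using neither duality, planarity nor interface tightness.

Let $\sigma_i(t)\in\{0,1\}$, $i\in{\bf Z}$, and fix $r\ge1$. Given
$\sigma(t)=\sigma$, the sites are updated independently, and $\sigma_i(t+1)=1$
with probability $h_i(\sigma)=h(\sigma_{i-r},\ldots,\sigma_i)$. A configuration
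is {\em finite} if it has finitely many 1's. We assume:
\begin{itemize}
\item[(A)] $h$ is nondecreasing in each argument;
\item[(B)] $h(0,\ldots,0)=0$, $h(1,\ldots,1)=1$, and $0<h<1$ otherwise;
\item[(C)] $\sum_ih_i(\sigma)=\sum_i\sigma_i$ for every finite $\sigma$.
\end{itemize}
Rules obeying (C) are the conservative automata of Fuk\'s \cite{fuks}. CDP is
the case $r=1$, $h(0,1)=h(1,0)=1/2$. No reflection symmetry is assumed, nor any
symmetry between 0's and 1's.

Let $v=\sum_{i=0}^{r-1}h_i(\sigma)$ for the configuration
$\sigma_i={\bf 1}\{i<0\}$. This is the mean speed of a domain boundary
($v=1/2$ in CDP). We work in the moving frame, writing
$u_t(y)=\sigma_{\lfloor y+vt\rfloor}(t)$ for real $y$, so that each site
occupies a unit {\em cell}. The population is $N_t=\int u_t$. Starting from a
single 1 at the origin, put
\[
P(t)=\Pr[N_t>0],\qquad n(t)=\E N_t,\qquad R^2(t)=\frac1{n(t)}\,\E\!\int y^2u_t(y)\,dy .
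\]
The exponents $-\delta$, $\eta$ and $z$ are the limits of $\log P$, $\log n$ and
$\log R^2$ divided by $\log t$, when these exist. To move off the transition we
replace $h$ by
\begin{equation}\label{bias}
h^\Delta=\frac{1-e^{-\Delta h}}{1-e^{-\Delta}},\qquad |\Delta|\le1,\qquad h^0=h .
\end{equation}
For CDP this moves along the line $p_2=1$ of the Domany-Kinzel phase diagram.
Throughout, $c$ and $C$ are positive constants depending only on $h$, and
$f\asymp g$ means $cg\le f\le Cg$.

\stm{Theorem 1}{\em Assume (A)--(C). There are $a>0$ and a length $w(t)$, with
$ct^{1/2}\le w(t)\le Ct^{1-a}$, such that the following hold for all $t\ge1$.

(i) At $\Delta=0$ we have $n(t)=1$ and
\begin{equation}\label{main}
\frac{n(t)}{P(t)}\asymp R(t)\asymp w(t).
\end{equation}
From any finite configuration, the probability of surviving to time $t$ is
$\asymp\min\{1,N_0/w(t)\}$.

(ii) The transition at $\Delta=0$ is discontinuous: from a product measure of
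density in $(0,1)$, the density tends to $1$ if $\Delta>0$ and to $0$ if
$\Delta<0$. For $0\le\Delta\le1$, the survival probability of a seed obeys
$P_\Delta(\infty)=1-e^{-\Delta}$ and
\begin{equation}\label{off}
P_\Delta(t)\asymp\Delta+1/w(t).
\end{equation}}

Thus if either of $\delta$ and $z$ exists then so does the other,
Eq.~(\ref{hyper}) holds with $d=1$, and $1/2\le\delta<1$. Equation~(\ref{off})
is the scaling form for $P$ postulated in \cite{dt}, up to constants, with
$\beta'=1$ and $\nu_{||}=1/\delta$. At the end of the note we exhibit a rule for
which $w(t)$ grows faster than $t^{1/2}$ by a power of $t$.

The hard part is the upper bound on $P(t)$. We must exclude colonies that linger
as slowly changing mixtures of 0's and 1's while domain boundaries spread much
faster. We shall show that the fluctuations of {\em every} configuration are
governed by the single length $w(t)$. Lemmas 2 and 3 give the upper bounds, and
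Lemmas 4 and 5 the lower bounds.

We begin with some elementary facts at $\Delta=0$. Run all copies of the process
with the same independent uniform variables, setting $\sigma_i(t+1)=1$ when
$U_{i,t}<h_i$. By (A) this coupling preserves order. Let ${\cal F}_t$ be the
history up to time $t$. Call a discontinuity of $u_t$ a {\em kink}, and let
$B_t(I)$ be the number of kinks in an interval $I$. The {\em activity} is
\[
A_t(I)=\sum_{s<t}B_s(I).
\]
We omit $I$ when it is the whole line. Put $r_0=r+2$. By (B), every kink at time
$t+1$ lies within $r_0$ of a kink at time $t$.

Conservation gives a local current \cite{fuks}:
\begin{equation}\label{drift}
\E[u_{t+1}\mid{\cal F}_t]=u_t-J_t',\qquad
|J_t(y)|\le C\,{\bf 1}\{\mbox{a kink lies within $r_0$ of $y$}\}.
\end{equation}
To see this, let $\sigma$ be finite and let $\sigma'$ be $\sigma$ with all sites
$i>k$ emptied. Applying (C) to $\sigma'$ gives
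$\sum_{i\le k}(h_i(\sigma)-\sigma_i)=-\sum_{i=k+1}^{k+r}h_i(\sigma')$. This
depends only on the sites near $k$. It equals $0$ if they are all empty and $-v$
if they are all occupied. Hence
$\int_{-\infty}^{x+v}h_{\lfloor y\rfloor}\,dy-\int_{-\infty}^x\sigma_{\lfloor y\rfloor}\,dy$
is a bounded local function that vanishes away from kinks, and it is $-J$. By
locality, (\ref{drift}) extends to all configurations. It also shows that $1-u_t$
is an automaton obeying (A)--(C), with the same $v$. We may therefore interchange
0's and 1's in any general statement.

Write $\ip{\phi}{u}=\int\phi u$ for $\phi\ge0$. By (\ref{drift}), the increment
of $\ip{\phi}{u_t}$ has conditional mean $\int\phi'J_t$. Its conditional variance
is $\sum_i\phi_i^2h_i(1-h_i)$, where $\phi_i$ is the integral of $\phi$ over the
new cell of site $i$. By (B),
\begin{equation}\label{noise}
c\sum_{{\rm kinks}\ y}\min_{|x-y|\le r_0}\phi(x)^2\;\le\;\sum_i\phi_i^2h_i(1-h_i)\;\le\;
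C\sum_{{\rm kinks}\ y}\max_{|x-y|\le r_0}\phi(x)^2 .
\end{equation}
For finite configurations, $N_t$ is thus a martingale with
$\E(N_t-N_0)^2\asymp\E A_t$, and this also holds at bounded stopping times.
Comparing two finite configurations with their maximum and minimum, as in
\cite{ct}, we also get
\begin{equation}\label{contract}
\E\|u_t-u'_t\|_1\le\|u_0-u'_0\|_1 .
\end{equation}

A {\em step} is a configuration with one kink, of type 10 or 01. For a step with
its kink at the origin, let $Z_t$ be the greatest distance of a kink from the
origin up to time $t$. {\em We define $w(t)$ as the least integer $\ell\ge r_0$
such that $\Pr[Z_t>\ell]\le1/2$ for both types of step.} It is nondecreasing, and
$w(1)=r_0$. If $w(t)>r_0$, then one of the types has $\Pr[Z_t>w(t)-1]>1/2$. We
call it the {\em wide} type at time $t$.

Suppose $u_0$ is constant on a half-line. By comparison with a step, the other
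symbol enters this half-line to a depth exceeding $w(t)$ by time $t$ with
probability at most $1/2$. When it first does so, the depth is at most $2w(t)$.
Restarting the comparison at such times gives
\begin{equation}\label{tail}
\Pr[\,\mbox{the depth exceeds $2kw(t)$ by time $t$}\,]\le2^{-k},\qquad k=1,2,\ldots
\end{equation}

Our first estimate says that a boundary needs activity of order $\ell^2$ to move
a distance $\ell$. The use of an exponential functional with a nearly singular
test function is borrowed from the theory of super-Brownian motion \cite{iscoe}.

\stm{Lemma 1}{\em Let $u_0$ have finitely many kinks, let $\ell\ge2r_0$, and let
$S$ be a bounded stopping time. The probability that an occupied cell comes
within $r_0$ of a point $x$ by time $S$ is at most
\[
C\int_{|y-x|<\ell}\frac{u_0(y)}{1+|y-x|}\,dy+\frac{C}{\ell^2}\,\E A_S .
\]
For finite $u_0$ we may take $\ell=\infty$. If $u_0$ has no kink in
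$(x-\ell,x+\ell)$, then a kink comes within $r_0$ of $x$ by time $S$ with
probability at most $C\ell^{-2}\E A_S$.}

\pf Take $\theta$ large and $\kappa=\max\{\theta,2r_0\}$, and put
\[
\phi(y)=\theta\Big[\frac1{\kappa+|y-x|}-\frac1{\kappa+\ell}\Big]_+\le1,\qquad
F_t=e^{-\ip{\phi}{u_t}} .
\]
For $0\le q\le1$ we have $\log(1-h+he^{-q})\ge-qh+cq^2h(1-h)$. So
(\ref{drift}) and (\ref{noise}) give
\[
\E[F_{t+1}\mid{\cal F}_t]\ge F_t\exp\sum_{{\rm kinks}\ y}\big(c\min\phi^2-C\max|\phi'|\big),
\]
the extrema being taken within $r_0$ of $y$. Let $b=\kappa+|y-x|$. Then
$\max|\phi'|\le4\theta/b^2$. If $b\le\ell/3$, then $\min\phi\ge\theta/(3b)$, and
the summand is nonnegative once $\theta$ is fixed large enough. Otherwise the
summand is at least $-C/\ell^2$. Hence $1-F_t-C\ell^{-2}A_t$ is a
supermartingale. When an occupied cell is within $r_0$ of $x$ we have
$1-F_t\ge c$, so optional stopping gives the bound. The last assertion follows by
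interchanging 0's and 1's if necessary.\qed

Next we show that no configuration is much more active than the steps allow.

\stm{Lemma 2}{\em For every $u_0$, every $t\ge1$ and every interval $I$ of length
$w(t)$,
\[
\E A_t(I)\le Cw(t)^2,\qquad \E A_t(I)^2\le Cw(t)^2\,\E A_t(I).
\]}

\pf Put $w=w(t)$ and $\Lambda=K^3w$, with $K$ a large integer. Let $m(s)$ be the
supremum of $\E A_s(I)$ over all $u_0$ and all intervals $I$ of length $\Lambda$.
For any interval of length at most $\Lambda$, the Markov property gives
\begin{equation}\label{khas}
\E A_s(I)^2\le2\,\E\sum_{j<s}B_j(I)\sum_{j\le k<s}B_k(I)\le2m(s)\,\E A_s(I).
\end{equation}
It therefore suffices to prove $m(t)\le\Lambda^2$ for some fixed $K$.

Let $I$ have length $\Lambda$. Let $\phi$ equal 1 within $\Lambda$ of $I$, vanish
beyond distance $2\Lambda$, and be linear in between. Put $Y_s=\ip{\phi}{u_s}$. We
claim that
\begin{equation}\label{frozen}
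\E|Y_s-Y_0|\le C\Lambda/\sqrt K,\qquad s\le t .
\end{equation}
Cut the support of $\phi$ into $5K$ pieces of length $K^2w$. In piece $j$, start a
separate colony from those occupied cells of $u_0$ that lie at least $3Kw$ from
the ends of the piece. Stop it at the first time $S_j$ at which its distance from
these ends is less than $Kw$. By (\ref{tail}), $\Pr[S_j\le t]\le2^{1-K}$.

The stopped populations $N^j$ are martingales bounded by $K^2w$. They are
orthogonal, since they use different variables $U$. Let $\phi^j$ be the minimum of
$\phi$ on piece $j$. Then
\[
Y_0\le\sum_j\phi^jN_0^j+C\Lambda/K,\qquad
Y_s\ge\sum_j\phi^jN^j_s\,{\bf 1}\{S_j>s\},
\]
the second inequality because $u_s$ dominates each colony. Therefore
\[
\E(Y_0-Y_s)_+\le C\Lambda/K+\sqrt{5K}\,K^2w+5\Lambda\,2^{1-K}\le C\Lambda/\sqrt K .
\]
Interchanging 0's and 1's bounds $\E(Y_s-Y_0)_+$, which proves (\ref{frozen}).

Now split $Y_s-Y_0$ into a martingale and a drift. By (\ref{noise}) the martingale
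has variance at least $c\,\E A_s(I)$. By (\ref{drift}) and (\ref{khas}) the drift
has second moment at most $Cm(s)^2/\Lambda^2$. Since $|Y_s-Y_0|\le5\Lambda$, the
quantity $\mu(s)=m(s)/\Lambda^2$ satisfies
\[
\mu(s)\le C/\sqrt K+C\mu(s)^2,\qquad s\le t .
\]
It starts at 0 and grows by at most $2/K^3$ per time step. For large $K$ it can
therefore never exceed $2C/\sqrt K$.\qed

Over many periods of length $t$, the activity is smaller than Lemma 2 suggests.
The reason is that noise feeds variance into all length scales, while the current
can remove it only at scales on which the profile varies.

\stm{Lemma 3}{\em For finite $u_0$ and integers $t\ge1$, $M\ge2$,
\[
\E A_{Mt}\le CN_0\,w(t)\frac{M}{\log M},\qquad w(Mt)\le Cw(t)\frac{M}{\log M}.
\]}

\pf Put $w=w(t)$, and let $\|\cdot\|$ be the $L^2$ norm. By (\ref{drift}),
$u_{(i+1)t}-u_{it}=W_i-\bar J_i'$, where $W_i$ is a sum of martingale increments
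and $\bar J_i$ is the sum of the currents over the period. Let
$a_i=\E(A_{(i+1)t}-A_{it})$. Let $g_\ell$ be the centered Gaussian density of
standard deviation $\ell\ge w$. By orthogonality and (B),
$\E\|g_\ell*W_i\|^2\ge ca_i/\ell$.

Let $f_i$ be obtained by averaging $|\bar J_i|$ over consecutive intervals of
length $w$. The second bound of Lemma 2 gives $\E\|f_i\|^2\le Cwa_i$. For
$|y-y'|\le w$, both $g_\ell(y)$ and $\ell|g_\ell'(y)|$ are at most
$Cg_{2\ell}(y')$. Hence
\[
\E\|g_\ell*\bar J_i\|^2+\ell^2\,\E\|g_\ell'*\bar J_i\|^2\le Cwa_i .
\]
Put $e_i(\ell)=\ell^2\E\|g_\ell'*u_{it}\|^2$. We expand the square, integrate the
cross term by parts, and use $\|p-q\|^2\ge\frac12\|p\|^2-\|q\|^2$. This gives
\begin{align*}
\ell\,\E\big(\|g_\ell*u_{(i+1)t}\|^2-\|g_\ell*u_{it}\|^2\big)
&\ge ca_i-\frac{Cwa_i}{\ell}-C\sqrt{wa_ie_i(\ell)}\\
&\ge\frac c2\,a_i-Cwe_i(\ell),
\end{align*}
provided $\ell\ge C_0w$ with $C_0$ large. Since $\E\|u_s\|^2=N_0$, summing over
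$i<M$ yields
\[
\E A_{Mt}\le C\ell N_0+Cw\sum_{i<M}e_i(\ell).
\]
By Plancherel's theorem, $\sum_je_i(2^jC_0w)\le CN_0$. Averaging over
$\ell=2^jC_0w$, $1\le j\le\log_2M$, proves the first inequality.

For the second, put $\ell=w(Mt)-1$; we may assume $\ell\ge2r_0$. Start from an
interval of $10\ell$ occupied sites. Its ends evolve as the two steps until a kink
has moved more than $\ell$. One of the steps is wide, so this happens by time $Mt$
with probability at least $1/2$. Lemma 1, applied at the four points at distance
$\ell$ from the ends, gives
$1/2\le C\ell^{-2}\E A_{Mt}\le C\ell^{-1}w(t)M/\log M$.\qed

Take $M=2$ in the first inequality, and iterate the second with a large fixed $M$.
We obtain, for some $a\in(0,1)$,
\begin{equation}\label{upper}
\E A_t\le CN_0w(t),\qquad w(t')\le C(t'/t)^{1-a}w(t)\quad(t'\ge t\ge1).
\end{equation}
The second-moment inequality then gives
\begin{equation}\label{Plow}
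\Pr[N_t>0]\ge\frac{N_0^2}{\E N_t^2}\ge\frac{N_0}{N_0+Cw(t)} .
\end{equation}
For a seed, $tP(t)\le\E A_t$, and so $w(t)\ge ct^{1/2}$.

We turn to the lower bounds. The next lemma says that a nearly full block followed
by a nearly empty one must generate activity, whatever lies between or around
them. Otherwise they would pin a step.

\stm{Lemma 4}{\em There are constants $\epsilon\in(0,1/2)$ and $\ell_1$ with the
following property. Let $\ell\ge\ell_1$, and let $[x_1,x_1+\ell)$ and
$[x_2-\ell,x_2)$ be blocks of sites with
$2\ell\le x_2-x_1\le\min\{\ell^2,w(t)-1\}$. Suppose that the type 10 is wide at
time $t$, and that $u_0$ has density at least $1-\epsilon$ in the first block and
at most $\epsilon$ in the second. Then
\[
\E A_t([x_1-r_0,x_2+r_0])\ge c\ell^2 .
\]
The same holds with 0's and 1's interchanged.}

\pf Write the expectation as $\alpha\ell^2$; we may assume $\alpha\le1$. Let $u'_0$
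equal 1 to the left of $x_1+\ell$, equal 0 to the right of $x_2-\ell$, and agree
with $u_0$ in between. Let $A'$ be the activity of $u'$. Let $S$ be the first time
$s$ at which $s=t$, or $A'_s\ge\ell^2$, or $u'_s$ has a kink outside
$H=[x_1+\ell/2,x_2-\ell/2]$. Then $A'_S\le2\ell^2$.

Let $\phi$ vanish outside $[x_1,x_2]$, equal 1 on $[x_1+\ell/3,x_2-\ell/3]$, and be
linear in between. We take $\ell_1>6r_0$, so that before time $S$ no kink of $u'$
is within $r_0$ of the slopes of $\phi$. By (\ref{drift}) and (\ref{noise}),
\[
\E|\ip{\phi}{u_S-u_0}|\le C\ell\sqrt\alpha .
\]
Under the coupling, a site differs in the two copies with conditional probability
\[
|h_i(\sigma)-h_i(\sigma')|\le h_i(\sigma\vee\sigma')-h_i(\sigma\wedge\sigma').
\]
Apply (\ref{drift}) to $\sigma\vee\sigma'$ and $\sigma\wedge\sigma'$. Near the
slopes of $\phi$, their kinks are kinks of $u$. Hence
\[
\E\ip{\phi}{|u_S-u'_S|}\le\ip{\phi}{|u_0-u'_0|}+C\alpha\ell\le(2\epsilon+C\alpha)\ell .
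\]
So $X=\ip{\phi}{u'_S-u'_0}$ satisfies $\E|X|\le C\ell(\sqrt\alpha+\epsilon)$.

On the other hand, $X$ is the final value of a martingale. Its increment at time
$s$ is a sum of at most $rB'_s$ independent centered terms bounded by 1, with total
variance $\asymp B'_s$. Thus $\E X^2\ge c\,\E A'_S$. For a martingale with
increments $\xi_s$, Burkholder's inequality \cite{burk} states that
$\E X^4\le C\,\E[(\sum\E[\xi_s^2\mid{\cal F}_s])^2+\sum\xi_s^4]$. Here this gives
$\E X^4\le C\,\E(A'_S)^2\le C\ell^2\E A'_S$. H\"older's inequality
$(\E X^2)^3\le(\E|X|)^2\,\E X^4$ now yields
\[
\E A'_S\le C\ell\,\E|X|\le C\ell^2(\sqrt\alpha+\epsilon).
\]
By Markov's inequality and Lemma 1, the kinks of $u'$ stay in $H$ up to time $t$,
except with probability $C(\sqrt\alpha+\epsilon)$.

Suppose they do. The 10 step with kink at $x_1$ lies below $u'$, so it has no 1
beyond $x_2$. The 10 step with kink at $x_2$ lies above $u'$, so it has no 0 before
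$x_1$. By translation invariance,
\[
\tfrac12<\Pr[Z_t>x_2-x_1]\le C(\sqrt\alpha+\epsilon),
\]
with $C$ independent of $\epsilon$. Choosing $\epsilon$ small gives
$\alpha\ge c$.\qed

To treat an arbitrary finite configuration, we measure its disorder on the scale
$L$ by
\[
D_L(u)=\iint_{0<y'-y<L}u(y)\,(1-u(y'))\,dy\,dy'=L\!\int\!u-\tfrac12\ip{u}{\chi*u},
\]
where $\chi$ is the indicator of $[-L,L]$. The same expression results if we count
pairs in the order 01 instead of 10. If $u$ has population $N$ and $B$ kinks, then
\begin{equation}\label{Dbounds}
\tfrac12L\min\{N,L/2\}\le D_L(u)\le L^2B .
\end{equation}
For the lower bound, take $y$ in the rightmost portion of the population of mass
$\min\{N,L/2\}$. For the upper bound, note that each pair straddles a kink.

\stm{Lemma 5}{\em For all finite $u_0$ and all $t\ge1$,
$\E A_t\ge cD_{cw(t)}(u_0)$.}

\pf First we show that disorder is destroyed only by activity. Let $L\ge1$ and
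$f=\E[u_{s+1}\mid{\cal F}_s]$. Distinct cells are conditionally independent, so
$\E[D_L(u_{s+1})\mid{\cal F}_s]\ge D_L(f)-CB_s$. By (\ref{drift}),
\[
D_L(f)-D_L(u_s)=-\tfrac12\int\big(\chi*(f+u_s)\big)'J_s\ge-CB_s ,
\]
because the derivative is bounded by 2. Hence, with $C_1\ge1$ independent of $L$,
\begin{equation}\label{keep}
\E D_L(u_s)\ge D_L(u_0)-C_1\E A_s .
\end{equation}

Next we compare two scales. Let $T(L)=\min\{t:w(t)>3L\}$. Let $L=K\ell$, with
integers $K\ge2$ and $\ell\ge\max\{\ell_1,3K\}$. We claim that
\begin{equation}\label{twoscale}
D_L(u_0)\le CKD_\ell(u_0)+CK^2\,\E A_{T(L)},
\end{equation}
with $C$ independent of $K$. Suppose the type 10 is wide at time $T(L)$; otherwise
count pairs in the other order. Divide the sites into blocks of length $\ell$. The
block densities $\rho$ satisfy $\sum\rho(1-\rho)\ell^2\le2D_\ell$. So the 1's in
blocks with $\rho<1-\epsilon$, and the 0's in blocks with $\rho>\epsilon$, each
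have measure at most $2D_\ell/(\epsilon\ell)$. Pairs involving them contribute at
most $CKD_\ell$ to $D_L$.

Every other pair $(y,y')$ joins two blocks to which Lemma 4 applies with $t=T(L)$.
Suppose that $q$ of the intervals $[jL,(j+1)L)$ contain the point $y$ of such a
pair. These pairs contribute at most $qL^2$. Choose one pair for each interval. The
corresponding regions in Lemma 4 overlap a bounded number of times, so
$\E A_{T(L)}\ge cq\ell^2$. This proves (\ref{twoscale}).

Put $c_0=1/(2C_1)$. Let $\tau(L)$ be the least $t$ such that
$\E A_t\ge c_0D_L(u_0)$ for every finite $u_0$. Suppose $t<\tau(L)$. Then some
$u_0$, with $D=D_L(u_0)$, has $\E A_t<c_0D$. By (\ref{keep}), $\E D_L(u_s)\ge D/2$
for all $s\le t$. With (\ref{Dbounds}) this gives $\E A_t\ge tD/(2L^2)$, so
$\tau(L)$ is finite. Applying (\ref{twoscale}) at time $s$, we also have
\[
D/2\le CK\,\E(A_{s+\tau(\ell)}-A_s)+CK^2\,\E(A_{s+T(L)}-A_s)
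\]
for $0\le s\le t-\max\{\tau(\ell),T(L)\}$. We sum over these $s$, using
$\sum_s(A_{s+k}-A_s)\le kA_t$ and $\E A_t<c_0D$. This bounds $t$, and shows that
\begin{equation}\label{rec}
\tau(K\ell)\le C_2K\,\tau(\ell)+C_2K^2\,T(K\ell),
\end{equation}
with $C_2$ independent of $K$ and $\ell$.

Now apply (\ref{upper}) at the times $T(\ell)-1$ and $T(K\ell)$. It gives
$T(K\ell)\ge cK^{1/(1-a)}T(\ell)$. We can therefore fix $K$ so that
$C_2KT(\ell)\le T(K\ell)/2$, and (\ref{rec}) becomes
\[
\frac{\tau(K\ell)}{T(K\ell)}\le\frac12\,\frac{\tau(\ell)}{T(\ell)}+C_2K^2 .
\]
Thus $\tau(L)\le C_3T(L)$ along the sequence $L=K^j\max\{\ell_1,3K\}$.

For large $t$, take the largest $L$ in this sequence with $C_3T(L)\le t$. Then
$\E A_t\ge c_0D_L(u_0)$. Maximality gives $w(\lfloor t/C_3\rfloor)\le3KL$, so
$L\ge cw(t)$ by (\ref{upper}). For bounded $t$ the lemma follows from
(\ref{Dbounds}).\qed

\noindent{\em Proof of Theorem 1(i).} Put $w=w(t)$. By Lemma 5 and
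(\ref{Dbounds}), $\E N_t^2\ge c_4wN_0$ whenever $N_0\le w$, where we may take
$c_4\le1$. Let $S$ be the first time at which $N_s\ge c_4w/2$, and suppose $S>0$.
We have $\E[N_t^2;S>t]\le c_4wN_0/2$, and hence
\[
\E[N_t^2;S\le t]\ge c_4wN_0/2 .
\]
The population grows by at most a factor $r+1$ in one time step, so $N_S\le Cw$.
On $\{S\le t\}$, (\ref{upper}) gives
$\E[N_t^2\mid{\cal F}_S]\le N_S^2+CwN_S\le CwN_S$. Therefore
$\E[N_S;S\le t]\ge c_5N_0$. By the martingale property,
$\E[N_t;S>t]\le(1-c_5)N_0$, and by iteration
\[
\E[N_{kt};S>kt]\le(1-c_5)^kN_0 .
\]
Also $\Pr[S<\infty]\le CN_0/w$, a bound that remains true if $S=0$.

Let $\pi(t)$ be the supremum of $\Pr[N_t>0]/N_0$ over nonempty finite
configurations. The Markov property at time $kt$ gives
\[
\pi(2kt)\le C/w(t)+(1-c_5)^k\,\pi(kt).
\]
By (\ref{upper}), $w(2kt)\le Ckw(t)$ and $w(2kt)\le Cw(kt)$. For a large fixed $k$,
the product $f=w\pi$ therefore obeys $f(2kt)\le C+f(kt)/2$. So $f$ is bounded
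along the times $2^jk$. It is then bounded at all times, by monotonicity of $\pi$
and (\ref{upper}). Together with (\ref{Plow}), this proves the assertions about
survival.

It remains to estimate $R(t)$. Let $X_t$ be the greatest distance from the origin
reached by the colony of a seed up to time $t$. Lemma 1 with $\ell=\infty$ gives
$\Pr[X_t>w]\le C/w$. Restarting when this distance is first exceeded, and using
(\ref{tail}), we get $\Pr[X_t>2(k+1)w]\le C2^{-k}/w$. Since also $P(t)\le C/w$,
\begin{equation}\label{radius}
\E[X_t^k;N_t>0]\le C_kw^{k-1},\qquad k=1,2,\ldots
\end{equation}
Now $N_t^3/12\le\int y^2u_t\le X_t^3\,{\bf 1}\{N_t>0\}$, and Jensen's inequality
gives $\E N_t^3\ge P(t)^{-2}$. Hence $R^2(t)\asymp w^2$.\qed

Equation~(\ref{radius}) shows that a surviving colony has radius of order $w(t)$,
while its mean population is $1/P(t)\asymp w(t)$. Compactness, which was the
premise of Eq.~(\ref{hyper}), is thus a consequence of (A)--(C).

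\medskip\noindent{\em Proof of Theorem 1(ii).} Let $0<\Delta\le1$. On nonconstant
neighborhoods, $h^\Delta-h\asymp\Delta$. Take $\phi(y)=e^{-\kappa|y-x|}$, with
$\kappa$ a small multiple of $\Delta$. By (\ref{drift}), the increment of
$\ip{\phi}{1-u_t}$ has conditional mean at most
\[
(C\kappa-c\Delta)\sum_{{\rm kinks}\ y}\phi(y)\le-\frac{c\Delta}2\sum_{{\rm kinks}\ y}\phi(y).
\]
So $\ip{\phi}{1-u_t}$ is a nonnegative supermartingale, and every bounded interval
is eventually free of kinks. Hence $u_t$ converges locally to all 0's or to all
1's. The first outcome has probability at most $\ip{\phi}{1-u_0}/\int\phi$. This is
arbitrarily small if $x$ is centered in a long run of 1's, and a product measure
contains arbitrarily long runs. Thus the density tends to 1. Interchanging 0's and
1's reverses the sign of $\Delta$ in (\ref{bias}), which settles the case
$\Delta<0$.

By (\ref{bias}), $1-h^\Delta+h^\Delta e^{-\Delta}=e^{-\Delta h}$. So (C) makes
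$e^{-\Delta N_t}$ a bounded martingale. A positive population changes at each time
step with probability at least $c$, so $N_t$ tends to 0 or to $\infty$. Hence
$P_\Delta(\infty)=1-e^{-\Delta}$, which also holds at $\Delta=0$ by (i). Since
$h^\Delta\ge h$, we have $P_\Delta(t)\ge P(t)$ as well. This gives the lower bound
in (\ref{off}).

For the upper bound, let $S$ be the first time at which $N_s\ge1/\Delta$. The same
martingale shows that, under the biased rule, $S<\infty$ with probability at most
$2\Delta$. Up to time $S\wedge t$, the relative entropy of the unbiased process
with respect to the biased one is at most
\[
C\Delta^2\,\E A_{S\wedge t}\le C\Delta^2\,\E N_{S\wedge t}^2\le C\Delta ,
\]
the expectations being unbiased. If an event has probabilities $p$ and $q$ under
two laws, then $(\sqrt p-\sqrt q)^2$ is at most their relative entropy. Applying
this to $\{S>t,\ N_t>0\}$ gives $P_\Delta(t)\le2P(t)+C\Delta$.\qed

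Conservation of the mean magnetization is often taken as a signature of the voter
class, following the two-dimensional study \cite{dornic}. One might then suspect
that all our automata share the exponents of CDP. The following example, a
synchronous relative of the exclusion-voter mixture \cite{bfmp}, shows that they do
not. Take $r=2$ and
\[
\begin{array}{c|cccccccc}
\sigma_{i-2}\sigma_{i-1}\sigma_i&000&001&010&011&100&101&110&111\\ \hline
h&0&0.1&0.4&0.9&0.5&0.6&0.5&1
\end{array}
\]
Here $v=1$. In the moving frame, a site changes state with a probability that is
the sum over its two bonds of $1/2$ for a bond 10 and $1/10$ for a bond 01. On
average, a 10 bond moves mass $1/2$ to the right and a 01 bond moves mass $1/10$ to
the left. Conditions (A)--(C) hold.

\stm{Theorem 2}{\em For this rule there is $a'>0$ such that
$w(t)\ge ct^{1/2+a'}$. Thus $P(t)\le Ct^{-1/2-a'}$ and $R^2(t)\ge ct^{1+2a'}$,
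while Eq.~(\ref{main}) holds.}

\pf We first show that a 10 step does not stay sharp. As in \cite{cd,bfmp,ss}, we
count inversions. Let $V_t$ be the number of pairs $i<j$ with $\sigma_i=0$ and
$\sigma_j=1$. On a long window in the moving frame, $V$ equals
$\sum_jj\sigma_j-\frac12(\sum_j\sigma_j)^2$ plus a multiple of $\sum_j\sigma_j$. If
there are $k$ bonds 10, and so $k-1$ bonds 01, the mean increment of $V$ is
\[
\frac k2-\frac{k-1}{10}-\frac12\sum_jh_j(1-h_j)\ge\frac k4-\frac{19}{100}(k-1)\ge\frac3{100}B_t .
\]
Here we used the subadditivity of $q(1-q)$.

For a 01 step with $k$ bonds 10, the number of pairs in the order 10 has mean
increment at most $\frac1{10}-\frac25k$. That number is nonnegative, so this step
has $\E A_t\le3t/2$. The 10 step has $A_t\ge t$. By Lemma 1 the wide step has
$\E A_t\ge cw(t)^2$ for large $t$. Whichever type is wide, the 10 step therefore
has $\E V_t\ge c\,\E A_t\ge cw(t)^2$.

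Since $V_t\le Z_t^2$, (\ref{tail}) and the Cauchy-Schwarz inequality show that,
with probability at least $c_6$, both $V_t\ge c_6w(t)^2$ and $Z_t\le w(t)/c_6$.
On this event we say the step has {\em split}. On the window $|y|\le2w(t)/c_6$, a
split step is at $L^1$ distance at least $c_7w(t)$ from every configuration with at
most one kink there. Indeed, a nonincreasing configuration differs from it in at
least one member of each inverted pair, and an increasing one differs from it near
an end of the window.

Next, start from an interval of $N_0=C_4w(Mt)$ occupied sites. For large $C_4$,
(\ref{upper}) and Doob's inequality show that the population stays above $w(Mt)$ up
to time $Mt$ with probability at least $1/2$. Let $s$ be an independent uniform time
in $\{0,\ldots,Mt-1\}$. By (\ref{Dbounds}), Lemma 5 and Lemma 3,
\begin{equation}\label{avg}
cw(t)^2\le\E D_{cw(t)}(u_s)\le\frac CM\,\E A_{2Mt}\le\frac CM\,w(Mt)^2 .
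\end{equation}
In particular $w(Mt)^2\ge cMw(t)^2$ for all $M$ and $t$. We claim that, for some
$M$, we have $w(Mt)^2\ge2Mw(t)^2$ for all large $t$. The theorem follows from this
by iteration.

Choose a large $K$, and then a much larger $Q$. Choose an integer $m$ such that the
lengths $\lambda_j=w(m^jt)$ satisfy $\lambda_j>Q^2\lambda_{j-1}$ for all $t$ and
$j$. Put $M=4m^{K^2}$, and suppose that the claim fails at a large $t$. Then
$\E D_{cw(t)}(u_s)\le Cw(t)^2$ by (\ref{avg}).

Let $u^*$ be obtained from $u_s$ by taking the majority in blocks of length
$b=\lfloor cw(t)/2\rfloor$. Then $\|u_s-u^*\|_1\le4D_{2b}(u_s)/b$, and $u^*$ has at
most $8D_{2b}(u_s)/b^2$ kinks. So, except with probability $C/K$, the configuration
$u^*$ has at most $K$ kinks and lies within $Kw(t)$ of $u_s$. In that case, at most
$K$ of the disjoint ranges $[\lambda_j/Q,Q\lambda_j]$, $1\le j\le K^2$, contain a
distance between neighboring kinks of $u^*$. We can therefore fix $j$ such that,
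except with probability $C/K$, the $j$th range contains none. Write
$\lambda=\lambda_j$ and $t'=m^jt$.

Call a configuration {\em sharp} if it is within $2K\lambda/Q$, in $L^1$, of a
finite configuration with at most $K$ kinks, all more than $Q\lambda$ apart. Group
the kinks of $u^*$ that are joined by gaps shorter than $\lambda/Q$, and replace each
group by one kink or none, according to its parity. This shows that the probability
$p$ that $u_s$ is not sharp is at most $C/K$.

With probability at least $1/4-p$, we have $s+t'<Mt$, $N_s\ge\lambda$, and $u_s$
sharp. The approximating configuration is then nonempty, so it has a 10 kink. Run it
for a time $t'$ with the same variables $U$ as $u$. By (\ref{tail}), its kinks evolve
as separate steps, each staying within $Q\lambda/4$ of its starting point, except
with a probability that vanishes as $Q\to\infty$. The chosen 10 step splits with
probability at least $c_6$. By (\ref{contract}), the two processes remain within
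$c_7\lambda/2$ of each other, except with probability $CK/Q$.

For large $Q$, it follows that $u_{s+t'}$ is not sharp, with conditional probability
at least $c_6/2$. Hence $p\ge\frac12c_6(\frac14-p)$. This contradicts $p\le C/K$ when
$K$ is large.\qed

In summary, hyperscaling at a discontinuous transition, together with the
compactness of colonies and the near-critical form of the survival probability, holds
up to constants for every one-dimensional automaton obeying (A)--(C). It does not
depend on domain boundaries behaving as random walks, and it holds for a rule that
spreads faster than CDP by a power of $t$. We have not shown that $\delta$ exists for
that rule, and our argument does not cover higher dimensions or rules that violate (A)
or (C).

\end{document}
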